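\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A Weyl Law for the Singular Values of Gaussian Space-Time Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Singular Value Decomposition of a space-time image is often compared with that of a random matrix with correlated entries. The known equations for such matrices describe singular values comparable to the overall size of the noise. In this paper we determine how the spectrum decays below that scale, for a single sample of a Gaussian field of finite variance whose power spectrum has a power law tail. The field may be heterogeneous, and its correlations need not factorize between space and time. We prove that $\lambda_n^2\sim Ln^{-\gamma}$ almost surely, with an explicit exponent and a constant given by a convex minimization on phase space. The constant is evaluated for separable fields, including the Brownian sheet, and for a family of non-separable ones. We also obtain the exact asymptotic error of the truncated decomposition.
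\end{abstract}
\maketitle

The singular values of a large random matrix fluctuate so little that one data set suffices to measure their distribution. The Singular Value Decomposition (SVD) of a sequence of images can therefore be compared directly with a model of the noise. A realistic model has to allow for heterogeneity, and for correlations in both space and time. Sengupta and Mitra \cite{SM} found a closed equation for the resolvent when the covariance is separable, $\langle M_{ia}M_{jb}\rangle=C_{ij}D_{ab}$.

Their equation has since been analysed rigorously \cite{CH} and refined to local scales \cite{Yang,WQ}. It has been extended to mixtures of separable terms \cite{Deitmar}, to stationary and locally stationary entries \cite{HLN05,AZ}, and to general correlations \cite{AEK,BBvH}. These results concern singular values on the overall scale of the noise. When a field of finite variance is sampled more and more finely, almost all its singular values tend to zero on that scale, and the question is how fast. Power law spectra have been studied for matrices in which one covariance carries the power law \cite{VPBS,CM,PXZ,Fleig}. For kernels, approximation theory gives upper bounds in terms of smoothness \cite{BS,GHS}, and exact asymptotics are classical when the kernel is deterministic and singular on the diagonal \cite{Widom}. A sample of a random field is rough everywhere. We know of no earlier exact asymptotics for its singular values, even for the Brownian sheet.

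In this paper we obtain such asymptotics, with the constant, for heterogeneous and non-separable fields in any dimension. We first prove a limit equation that allows the power spectrum to extend over all frequencies and to diverge at low ones. For bounded, finite range correlations, equations of this form are due to Anderson and Zeitouni \cite{AZ}. We then use scale invariance to locate individual singular values. The method combines Gaussian integration by parts \cite{PS}, Landau's counting of modes in phase space \cite{Landau}, and an approximation by finite rank and small remainders in the manner of Birman and Solomyak \cite{BS}.

Let $x$ and $t$ range over cubes $\Omega_1\subset\mathbb R^{d_1}$ and $\Omega_2\subset\mathbb R^{d_2}$. We identify a square integrable function $M(x,t)$ with the integral operator of which it is the kernel. Its SVD is
\begin{equation}
M(x,t)=\sum_n\lambda_nu_n(x)v_n(t),\qquad \lambda_1\ge\lambda_2\ge\cdots,
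\end{equation}
and $\|\cdot\|_2$ denotes the Hilbert--Schmidt norm. Write $y=(x,t)$, $k=(\xi,\omega)$ and $d=d_1+d_2$. The two phase spaces $\Omega_i\times\mathbb R^{d_i}$ carry the measures $d\mu=dx\,d\xi/(2\pi)^{d_1}$ and $d\nu=dt\,d\omega/(2\pi)^{d_2}$.

White noise is $W=\sum_jX_j\varphi_j$, where the $\varphi_j$ form a real orthonormal basis of $L^2(\mathbb R^d)$ and the $X_j$ are independent standard Gaussians, all real or all complex. We pass it through a filter that may vary from point to point,
\begin{equation}
(T_b\varphi)(y)=(2\pi)^{-d}\int b(y,k)e^{ik\cdot y}\hat\varphi(k)\,dk .
\end{equation}
The field $T_bW$ has local power spectrum $|b|^2$, and a stationary field of spectral density $S$ has $b=\sqrt S$. For any Hilbert--Schmidt operator $T$ we have $\langle\|TW\|_2^2\rangle=\|T\|_2^2$, and $\|T_b\|_2^2=\iint|b|^2d\mu\,d\nu$. The data are
\begin{equation}
M(x,t)=f_1(x)\,(T_bW)(x,t)\,f_2(t).
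\end{equation}
The $f_i$ are bounded measurable functions with compact support inside $\Omega_i$. They can represent uneven illumination, or a mask of any shape. After multiplying $b$ by a smooth cutoff, we may assume that it vanishes for $y$ near the boundary of $\Omega_1\times\Omega_2$.

We make two assumptions. The first is that, for some $z>0$ and $\sigma>d_1+zd_2$, the limit
\begin{equation}
b_\infty(y,k)=\lim_{\rho\to\infty}\rho^{\sigma/2}b(y,\rho\xi,\rho^z\omega)
\label{scaling}
\end{equation}
exists whenever $\xi\ne0$ and $\omega\ne0$. Here $z$ is the dynamic exponent, and the inequality for $\sigma$ is the condition for finite variance. Exchanging the roles of $x$ and $t$ if necessary, we take $d_1\le zd_2$. We call the field {\it balanced} if $d_1=zd_2$. The second assumption is that $b$ is smooth in $y$, with $|\partial_y^jb|^2\le C_jS_0(k)$ for every multi-index $j$, where
\begin{equation}
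S_0=(1+|\xi|+|\omega|^{1/z})^{-\sigma}\qquad\mbox{or}\qquad
S_0=(1+|\xi|)^{-\sigma_1}(1+|\omega|)^{-\sigma_2}.
\label{major}
\end{equation}
The latter form is allowed for balanced fields, with $\sigma_i>d_i$ and $\sigma_1+z\sigma_2=\sigma$. An example of the former is the Mat\'ern filter $b=(1+k^T\Lambda(y)k)^{-\sigma/4}$, with $z=1$ and any smooth positive definite $\Lambda(y)$.

For a function $a\ge0$ on the product of the phase spaces and $0<\theta\le\infty$, define
\begin{equation}
\Phi(a)=\inf_{0<g,h\le1}F(g,h),\qquad
F(g,h)=\int\psi(g)\,d\mu+\theta\int\psi(h)\,d\nu+\iint a\,g\,h\,d\mu\,d\nu .
\label{Phi}
\end{equation}
Here $g=g(x,\xi)$, $h=h(t,\omega)$ and $\psi(g)=g-1-\ln g$. When $\theta=\infty$ we set $h=1$ and omit the middle term.

{\it Our main result is the following. Let $a=|f_1f_2b_\infty|^2$, and take $\theta=1$ for a balanced field and $\theta=\infty$ otherwise. Under the two assumptions above, with probability one,}
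\begin{equation}
\lim_{n\to\infty}n^\gamma\lambda_n^2=L,\qquad
\gamma=\frac{\sigma-zd_2}{d_1}>1,\qquad
L=\left[\frac{\sin(\pi/\gamma)}{\pi}\,\Phi(a)\right]^\gamma .
\label{main}
\end{equation}
{\it The constant $L$ is finite, and it is positive unless $a=0$ almost everywhere. The limit is unchanged if $\lambda_n$ is computed after averaging $M$ over pixels of diameter $o(n^{-1/d_1})$ and frames of diameter $o(n^{-z/d_1})$. It is also unchanged by adding a signal $M_0$ with $\lambda_n(M_0)=o(n^{-\gamma/2})$.}

The pixelated kernel has the same nonzero singular values as the finite matrix of cell averages, weighted by the square roots of the cell volumes. Thus eqn.~(\ref{main}) applies to ordinary data matrices, at all large indices well below the resolution limit.

We work with the resolvent on the negative real axis, through the quantities
\begin{equation}
K(M)={\rm Tr}\,[1-(1+MM^\dagger)^{-1}]=\sum_j\frac{\lambda_j^2}{1+\lambda_j^2},\qquad
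Z(M)=\sqrt{K(M)/n}.
\end{equation}
They are stable under two kinds of perturbation:
\begin{equation}
|Z(M)-Z(M')|\le\frac{\|M-M'\|_2}{\sqrt n},\qquad
|Z(M)-Z(M')|\le\sqrt{\frac{{\rm rank}(M-M')}{n}} .
\label{stab}
\end{equation}
The first follows from Mirsky's inequality $\sum_j(\lambda_j-\lambda_j')^2\le\|M-M'\|_2^2$ \cite{Mirsky}, since $\lambda/\sqrt{1+\lambda^2}$ has slope at most one. The second follows from interlacing. We also use the Gaussian Poincar\'e inequality: a function of independent standard Gaussians with Lipschitz constant $\ell$ has variance at most $\ell^2$.

We begin with the simplest situation, a finite matrix whose variances are constant on blocks. The answer here is known \cite{Girko,HLN07}, but we need it in a form that covers the Fourier coefficients of a real field. Divide the rows into finitely many groups of sizes $p_i$, and the columns into groups of sizes $q_j$. Let $p_i/n\to\mu_i>0$, $q_j/N\to\nu_j>0$ and $N/n\to\theta\in(0,\infty]$. For $\alpha$ in group $i$ and $\beta$ in group $j$, put $M_{\alpha\beta}=N^{-1/2}c_{ij}X_{\alpha\beta}$. The $X_{\alpha\beta}$ are centred and jointly Gaussian, with
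\begin{equation}
\langle X_{\alpha\beta}\bar X_{\alpha'\beta'}\rangle=\delta_{\alpha\alpha'}\delta_{\beta\beta'},\qquad
\langle X_{\alpha\beta}X_{\alpha'\beta'}\rangle=J_{\alpha\alpha'}J'_{\beta\beta'},\qquad \|J\|,\|J'\|\le1 .
\label{block}
\end{equation}

Let $G=(1+MM^\dagger)^{-1}$, $G'=(1+M^\dagger M)^{-1}$ and $Y=M^\dagger G$, so that $\|Y\|_2^2=O(n)$. Let $g_i$ and $h_j$ be the averages of the diagonal entries of $G$ and $G'$ over groups $i$ and $j$. We have $1-G=MY$ and $1-G'=YM$, and
\begin{equation}
\frac{\partial Y_{\beta\alpha}}{\partial\bar M_{\alpha\beta}}=G_{\alpha\alpha}G'_{\beta\beta},\qquad
\frac{\partial Y_{\beta\alpha}}{\partial M_{\alpha'\beta'}}=-Y_{\beta\alpha'}Y_{\beta'\alpha}.
\end{equation}
Integrate by parts in $\langle M_{\alpha\beta}Y_{\beta\alpha}\rangle$ and sum over one block. The second derivative contributes finitely many terms of the form $N^{-1}{\rm Tr}(JY^TJ'Y)$, with $J$ and $J'$ restricted to blocks. Each is $O(n/N)$. With $a_{ij}=|c_{ij}|^2$ we obtain
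\begin{equation}
\langle1-g_i\rangle=\sum_ja_{ij}\frac{q_j}{N}\langle g_ih_j\rangle+o(1),\qquad
\langle1-h_j\rangle=\sum_ia_{ij}\frac{p_i}{N}\langle g_ih_j\rangle+o(1).
\end{equation}
The gradient of $p_ig_i$ with respect to $M$ has norm at most $2\|Y\|_2$, so $g_i$ has variance $O(1/nN)$. Since $0\le h_j\le1$, the averages factorize. Every limit point of $(\langle g_i\rangle,\langle h_j\rangle)$ therefore solves
\begin{equation}
\frac1g=1+\int a\,h\,d\nu,\qquad \frac1h=1+\frac1\theta\int a\,g\,d\mu ,
\label{dyson}
\end{equation}
where for the moment the integrals are sums with weights $\mu_i$ and $\nu_j$. These are the stationarity conditions of the corresponding finite version of $F$. That function is strictly convex in $\ln g$ and $\ln h$, so the solution is unique. Hence, in probability,
\begin{equation}
\frac{K(M)}n\to\kappa(a)\equiv\int(1-g)\,d\mu=\iint a\,g\,h\,d\mu\,d\nu .
\label{kappa}
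\end{equation}

The value of $F$ at this solution is the familiar formula for the mean log-determinant \cite{HLN07}, and a related variational principle is used in \cite{QVE}. We need four of its properties on the infinite phase spaces.

(i) {\it If $\Phi(a)<\infty$, there is a unique minimizer, and it solves eqn.~(\ref{dyson}).} For any two pairs of finite cost,
\begin{equation}
F(g,h)+F(g',h')-2F(\sqrt{gg'},\sqrt{hh'})\ge\int(\sqrt g-\sqrt{g'})^2d\mu+\theta\int(\sqrt h-\sqrt{h'})^2d\nu .
\end{equation}
A minimizing sequence thus has a subsequence that converges almost everywhere. By Fatou's lemma its limit is a minimizer, positive almost everywhere because $\psi(0)=\infty$. The same inequality gives uniqueness. Minimizing pointwise in $g$, and then in $h$, gives eqn.~(\ref{dyson}). We define $\kappa(a)$ by eqn.~(\ref{kappa}) at the minimizer. Note that $\Phi(a)\ge\kappa(a)>0$ unless $a=0$. If $a$ is constant on blocks, eqn.~(\ref{dyson}) shows that the minimizer is too, so the two definitions of $\kappa$ agree.

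(ii) {\it If $\Phi(\tau a_j)\to\Phi(\tau a)<\infty$ for all $\tau>0$, then $\kappa(a_j)\to\kappa(a)$.} The function $\Phi(\tau a)$ is concave in $\tau$, being an infimum of affine functions. It is convex in $\ln\tau$, because $F$ is jointly convex in $\ln g$, $\ln h$ and $\ln\tau$. Its one-sided derivatives therefore coincide. Using the minimizer at $\tau=1$ as a trial pair gives $\Phi(\tau a)\le\Phi(a)+(\tau-1)\kappa(a)$, and so
\begin{equation}
\kappa(a)=\partial_\tau\Phi(\tau a)\big|_{\tau=1}.
\label{deriv}
\end{equation}
The claim follows, since pointwise convergence of differentiable concave functions implies convergence of their derivatives.

(iii) {\it We have $|\Phi(a)-\Phi(a')|\le\iint|a-a'|\,d\mu\,d\nu$.} This holds because $g,h\le1$.

(iv) {\it A low frequency cutoff can be removed.} Fix $m>0$ and put $\chi_1=\min(1,|\xi|)^m$. For $\theta<\infty$, put $\chi_2=\min(1,|\omega|)^m$ and $\Gamma_\epsilon=\{|\xi|>\epsilon,\ |\omega|>\epsilon\}$. For $\theta=\infty$, put $\chi_2=1$ and $\Gamma_\epsilon=\{|\xi|>\epsilon\}$. Suppose that $a\chi_1\chi_2$ is integrable. The trial pair $(\chi_1,\chi_2)$ shows that $\Phi(a)<\infty$. We claim that $\Phi(a1_{\Gamma_\epsilon})\to\Phi(a)$ as $\epsilon\to0$.

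Take the minimizer for $a1_{\Gamma_\epsilon}$, with $\epsilon<1$. Replace $g$ by $\chi_1^2$ where $|\xi|\le\epsilon$, and $h$ by $\chi_2^2$ where $|\omega|\le\epsilon$ if $\theta<\infty$. Outside $\Gamma_\epsilon$ the new product $gh$ is at most $\chi_1\chi_2$. For instance, when $|\xi|\le\epsilon<|\omega|$ we have $\chi_1\le\chi_2$. Thus
\begin{equation}
0\le\Phi(a)-\Phi(a1_{\Gamma_\epsilon})\le\int_{|\xi|\le\epsilon}\psi(\chi_1^2)\,d\mu+\theta\int_{|\omega|\le\epsilon}\psi(\chi_2^2)\,d\nu+\iint_{\Gamma_\epsilon^c}a\chi_1\chi_2\,d\mu\,d\nu\to0 .
\end{equation}

We now pass from blocks to fields, in two stages.

\medskip
Case 1) Heterogeneous fields with a general power spectrum.

Let $N/n\to\theta\in(0,\infty]$, and put $\rho_1=n^{1/d_1}$ and $\rho_2=N^{1/d_2}$. Let $P_i$ be either the identity, or the projection that averages over cells of diameter $o(1/\rho_i)$. For a filter $c$ write $\tilde c(y,k)=c(y,\xi/\rho_1,\omega/\rho_2)$, and set
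\begin{equation}
M[c]=N^{-1/2}(P_1\otimes P_2)\,T_{\tilde c}W,\qquad\mbox{so that}\qquad
\langle\|M[c]\|_2^2\rangle\le n\iint|c|^2d\mu\,d\nu .
\label{iso}
\end{equation}
Consider filters $b_n$ that converge almost everywhere to $b_\infty$ and vanish for $y$ near the boundary. Assume that for every multi-index $j$,
\begin{equation}
|\partial_y^jb_n|^2\le C_jw_n(k),\qquad \int w_n\,dk\le Cn^C,\qquad w_n\le w,
\label{hyp}
\end{equation}
where $w\chi_1\chi_2$ is bounded and integrable for some $m$. No scale invariance is assumed yet. We shall prove that $M_n=M[f_1f_2b_n]$ satisfies, almost surely and for all rational $s>0$,
\begin{equation}
\frac1n\sum_j\frac{\lambda_j(M_n)^2}{s+\lambda_j(M_n)^2}\to\kappa(a/s),\qquad a=|f_1f_2b_\infty|^2 .
\label{general}
\end{equation}
By rescaling $b_n$ it suffices to take $s=1$. Put $M_n^\epsilon=M[f_1f_2b_n1_{\Gamma_\epsilon}]$.

The first step is to show that the low frequencies amount to a perturbation of small rank. Let $R=N^{-1/2}T_{\tilde c}W$ with $c=b_n(1-1_{\Gamma_\epsilon})$. Then $M_n-M_n^\epsilon=(P_1f_1\otimes P_2f_2)R$. Expand $R$ in the Fourier modes $e^{il\cdot y}$ of $\Omega_1\times\Omega_2$, with $l=(l_1,l_2)$. Let $Q_i$ project on the modes with $|l_i|>2\epsilon\rho_i$, except that $Q_2=1$ if $\theta=\infty$. Counting the discarded modes shows that $R-(Q_1\otimes Q_2)R$ has rank at most $C\epsilon n$ for large $n$.

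For any $r$, integration by parts bounds the $l$th Fourier coefficient of $y\mapsto\tilde c(y,k)e^{ik\cdot y}$ by
\[
C_r(1+|k-l|)^{-r}\,w_n(\xi/\rho_1,\omega/\rho_2)^{1/2}.
\]
If $\tilde c(\cdot,k)\ne0$ and the mode $l$ is kept, then $|k-l|\ge\epsilon n^{1/d}/C$. Summing the squares over $l$ and integrating over $k$ gives
\begin{equation}
\langle\|(Q_1\otimes Q_2)R\|_2^2\rangle\le C_{r,\epsilon}\,n^{2-2r/d}\int w_n\,dk .
\end{equation}
This is summable in $n$ when $r$ is large, so the norm tends to zero almost surely. The factors $P_if_i$ do not increase the rank, and they increase norms by at most a constant factor. By eqn.~(\ref{stab}), almost surely,
\begin{equation}
\limsup_n|Z(M_n)-Z(M_n^\epsilon)|\le C\sqrt\epsilon .
\label{step1}
\end{equation}

The second step is to show that $Z(M_n^\epsilon)$ is self averaging. Write $b_n=\sum_lb_{n,l}(k)e^{il\cdot y}$. Since $w$ is bounded on $\Gamma_\epsilon$, we have $|b_{n,l}|\le C_\epsilon(1+|l|)^{-d-1}$ there. Each term acts as a Fourier multiplier followed by multiplication by a phase. The linear map from $(X_j)$ to $M_n^\epsilon$ thus has norm at most $C_\epsilon N^{-1/2}$. By eqn.~(\ref{stab}) and the Poincar\'e inequality, $Z(M_n^\epsilon)$ has variance at most $C_\epsilon/nN$. This is summable, so almost surely
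\begin{equation}
Z(M_n^\epsilon)-\langle Z(M_n^\epsilon)\rangle\to0 .
\label{step2}
\end{equation}

The third step is to compare the mean with that of a block matrix. Given $\delta>0$, choose a step function $c$ within $\delta$ of $f_1f_2b_\infty1_{\Gamma_\epsilon}$ in $L^2(\mu\times\nu)$. We take it to have the values $c_{ij}$ on finitely many products of cells $(E_i\times B_i)\times(E_j'\times B_j')$. The cells come from cubic grids on the two phase spaces and have measures $\mu_i$ and $\nu_j$. Since $w$ is integrable on $\Gamma_\epsilon$, dominated convergence and eqn.~(\ref{iso}) give
\begin{equation}
\limsup_n n^{-1}\langle\|M_n^\epsilon-M[c]\|_2^2\rangle\le\delta^2 .
\label{step3}
\end{equation}
Now $T_{\tilde c}=\sum c_{ij}T_i\otimes T_j'$. Here $T_i$ restricts the frequency to $\rho_1B_i$ and then the position to $E_i$, and $T_j'$ is defined likewise.

Let $\ell$ be the side of $E_i$, and let $\Pi_i$ project on the span of the functions
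\begin{equation}
e_\eta(x)=|E_i|^{-1/2}1_{E_i}(x)e^{i\eta\cdot x},\qquad \eta\in(2\pi/\ell)\mathbb Z^{d_1}\cap\rho_1B_i .
\end{equation}
These functions are orthonormal, both within a cell and between different cells. The rank of $\Pi_i$ is $p_i=n\mu_i+o(n)$, and $\|T_i\|_2^2=n\mu_i$. The Fourier transform of $e_\eta$ is a fixed $L^2$ function translated by $\eta$. All but $o(n)$ of the $\eta$ lie at distance at least $\sqrt{\rho_1}$ from the boundary of $\rho_1B_i$. Hence ${\rm Tr}\,\Pi_iT_i=p_i-o(n)$, and expanding the square gives $\|T_i-\Pi_i\|_2^2=o(n)$.

Pixel averaging does not affect this. The function $e_\eta$ varies by $o(1)$ over each pixel inside $E_i$, and the pixels that meet $\partial E_i$ have vanishing total volume. So $\|(1-P_1)e_\eta\|\to0$ uniformly in $\eta$, and $\|P_1T_i-\Pi_i\|_2^2=o(n)$. In the same way $\|P_2T_j'-\Pi_j'\|_2^2=o(N)$. It follows that
\begin{equation}
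\Bigl\langle\Bigl\|M[c]-N^{-1/2}\sum_{ij}c_{ij}(\Pi_i\otimes\Pi_j')W\Bigr\|_2^2\Bigr\rangle=o(n).
\label{step4}
\end{equation}
In the bases just constructed, the sum is a block matrix satisfying eqn.~(\ref{block}). For complex noise $J=0$. For real noise $J_{\alpha\alpha'}=\int\bar e_\alpha\bar e_{\alpha'}\,dx$, which is a matrix of inner products between two orthonormal families and so has norm at most one. The same holds for $J'$.

For the block matrix $K/n$ is bounded, so eqn.~(\ref{kappa}) gives $\langle Z\rangle\to\kappa(|c|^2)^{1/2}$. Combining this with eqns.~(\ref{stab}) and (\ref{step1})--(\ref{step4}), almost surely,
\begin{equation}
\limsup_n|Z(M_n)-\kappa(|c|^2)^{1/2}|\le C\sqrt\epsilon+\delta .
\end{equation}
As $\delta\to0$, $|c|^2$ tends to $a1_{\Gamma_\epsilon}$ in $L^1$, so $\kappa(|c|^2)\to\kappa(a1_{\Gamma_\epsilon})$ by (ii) and (iii). As $\epsilon\to0$, this tends to $\kappa(a)$ by (ii) and (iv). Taking both limits along sequences proves eqn.~(\ref{general}).

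Eqn.~(\ref{general}) determines the distribution of the singular values. Consider the measures that put mass $n^{-1}\lambda_j^2/(1+\lambda_j^2)$ at each point $u=\lambda_j^2$ of the compact interval $[0,\infty]$. The left side of eqn.~(\ref{general}) is the integral of $(1+u)/(s+u)$ against such a measure. These functions span a dense subspace of $C[0,\infty]$, so the measures converge weakly to a limit fixed by $\kappa(a/s)$.

\medskip
Case 2) Fields with a power law tail.

We return to the fixed field of eqn.~(\ref{main}). Put $\rho=n^{1/d_1}$, $N=\rho^{zd_2}$ and $b_n=\rho^{\sigma/2}b(y,\rho\xi,\rho^z\omega)$. Then $N/n\to\theta$, and $M_n=n^{\gamma/2}(P_1\otimes P_2)M$. Condition (\ref{hyp}) holds with $w_n=\rho^\sigma S_0(\rho\xi,\rho^z\omega)$ and
\[
w=(|\xi|+|\omega|^{1/z})^{-\sigma}\qquad\mbox{or}\qquad w=|\xi|^{-\sigma_1}|\omega|^{-\sigma_2},
\]
provided $m$ is large. For the first of these, integrability follows from $\int w\,d\omega=C|\xi|^{-\gamma d_1}$ and $\gamma>1$.

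By eqn.~(\ref{scaling}), $a(y,r\xi,r^z\omega)=r^{-\sigma}a(y,k)$. Replace $g$ and $h$ in $F$ by $g(x,\xi/r)$ and $h(t,\omega/r^z)$. The first term is multiplied by $r^{d_1}$. So is the second, which is present only when $zd_2=d_1$. The third is multiplied by $r^{d_1-\gamma d_1}$. Choosing $r^{\gamma d_1}=\tau$ gives $\Phi(\tau a)=\tau^{1/\gamma}\Phi(a)$. From eqn.~(\ref{deriv}) and the definition of $L$,
\begin{equation}
\kappa(a/s)=\frac{\Phi(a)}{\gamma\,s^{1/\gamma}}=E_\gamma\Bigl(\frac Ls\Bigr)^{1/\gamma}=\int_0^\infty\frac{Lj^{-\gamma}}{s+Lj^{-\gamma}}\,dj,\qquad
E_\gamma\equiv\frac{\pi/\gamma}{\sin(\pi/\gamma)} .
\label{Eg}
\end{equation}
This identifies the limiting measure, which has no atoms. Almost surely, for every $u>0$,
\begin{equation}
n^{-1}\#\{j:\lambda_j(M_n)^2>u\}\to(L/u)^{1/\gamma}.
\end{equation}
The limit exceeds one for $u<L$ and is less than one for $u>L$. Therefore $\lambda_n(M_n)^2\to L$, which is eqn.~(\ref{main}), with or without pixels.

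Finally, let $\lambda_n(M_0)=o(n^{-\gamma/2})$. For any $\epsilon>0$, truncating the SVD splits $n^{\gamma/2}M_0$ into a part of rank at most $\epsilon n$ and a part of squared norm $o(n)$. By eqn.~(\ref{stab}), adding it leaves eqn.~(\ref{general}) unchanged. This completes the proof.

Any trial pair in eqn.~(\ref{Phi}) gives an upper bound on $L$. In the following three cases the minimum can be found exactly.

\medskip
a) The field is unbalanced.

Here $h=1$ and $\Phi=\int\ln(1+A)\,d\mu$, where $A(x,\xi)=\int a\,d\nu$ is the local structure factor accumulated over the record. Homogeneity gives $\mu\{A>u\}=u^{-1/\gamma}\mu\{A>1\}$. Hence $\Phi=\mu\{A>1\}\,\pi/\sin(\pi/\gamma)$, and
\begin{equation}
L=\bigl(\mu\{A>1\}\bigr)^\gamma .
\label{naive}
\end{equation}
This is Weyl's rule of one mode per unit of phase space, applied to the structure factor. Sengupta and Mitra \cite{SM} pointed out the correspondence between singular values and the structure factor for very long records. We see that for $d_1<zd_2$ it holds in the tail of the spectrum at any record length.

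For a balanced field with $a\ne0$, the pair $g=1/(1+A)$, $h=1$ does not solve eqn.~(\ref{dyson}). So $L$ is {\it strictly smaller} than the value (\ref{naive}), and also than its temporal counterpart. The balanced case includes waves on a line, $d_1=d_2=z=1$, and movies of planar fields with diffusive scaling, $d_1=z=2$, $d_2=1$.

\medskip
b) The correlations are separable.

Let $a=a_1(x,\xi)a_2(t,\omega)$ and $\theta=1$. Then eqn.~(\ref{dyson}) gives $g=1/(1+ua_1)$ and $h=1/(1+va_2)$, where
\begin{equation}
u=\int\frac{a_2\,d\nu}{1+va_2},\qquad v=\int\frac{a_1\,d\mu}{1+ua_1},\qquad \kappa=uv .
\end{equation}
This is the equation of \cite{SM}, with traces replaced by phase space integrals. Suppose that $a_i$ is homogeneous of degree $-\sigma_i$ in the frequency, and put $\alpha=\sigma_1/d_1$, $\beta=\sigma_2/d_2$. Then $\gamma=\alpha+\beta-1$. Define $A_1,A_2$ by $\mu\{a_1>s\}=(A_1/s)^{1/\alpha}$ and $\nu\{a_2>s\}=(A_2/s)^{1/\beta}$. The integral in eqn.~(\ref{Eg}) gives
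\[
uv=E_\alpha(A_1u)^{1/\alpha}=E_\beta(A_2v)^{1/\beta}.
\]
Eliminating $u$ and $v$, and using $\kappa=E_\gamma L^{1/\gamma}$, we find
\begin{equation}
\lambda_n^2\sim A_1A_2\,\frac{E_\alpha^\alpha E_\beta^\beta}{E_\gamma^\gamma}\;n^{1-\alpha-\beta}.
\label{sep}
\end{equation}

The same law holds for the infinite matrix $C^{1/2}XD^{1/2}$, real or complex throughout, where $X$ has independent standard Gaussian entries. It is enough that $C$ and $D$ have eigenvalues asymptotic to $A_1j^{-\alpha}$ and $A_2j^{-\beta}$, with $\alpha,\beta>1$. In their eigenbases the entries are independent, and the proof above becomes shorter. The phase spaces are half lines. The first step consists of deleting $\epsilon n$ rows and columns. The remaining entries of the rescaled matrix have variance at most $C_\epsilon/n$, which gives the second step. In the third, the standard deviations themselves are approximated by a step function.

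Consider the Brownian sheet on the unit square, with covariance $\min(x,x')\min(t,t')$. Up to a kernel of finite rank, it has the law of a sheet restricted to $[1,2]^2$. A logarithmic change of variables, acting unitarily, turns the latter into $e^{x+t}I(x,t)$ on $[0,\ln2]^2$. Here $I$ is stationary, with spectral density $(\xi^2+\frac14)^{-1}(\omega^2+\frac14)^{-1}$. Thus $a_1=e^{2x}\xi^{-2}$, $\alpha=\beta=2$ and $A_1=A_2=\pi^{-2}$. Almost surely,
\begin{equation}
\lambda_n^2\sim\frac{81\sqrt3}{128\,\pi^3}\;n^{-3}.
\end{equation}
The eigenvalues of $\langle MM^\dagger\rangle$ decay only as $n^{-2}$. In this example the ensemble correlation function does not even give the exponent correctly.

\medskip
c) The correlations are not separable.

Take $d_1=d_2=1$ and a stationary field of spectral density $(1+|\xi|^\sigma+|\omega|^\sigma)^{-1}$, with $\sigma>2$. Let it be observed on a rectangle with sides $\pi m_1$ and $\pi m_2$. Then $\gamma=\sigma-1$. Put $r=1/\sigma<1/2$, $u=|\xi|^\sigma$ and $v=|\omega|^\sigma$. In terms of $H_1(u)=1/g$ and $H_2(v)=1/h$, eqn.~(\ref{dyson}) reads
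\begin{equation}
H_1(u)=1+m_2r\int_0^\infty\frac{v^{r-1}\,dv}{(u+v)H_2(v)},
\end{equation}
together with the same equation with $1$ and $2$ exchanged. These are of the type of Chandrasekhar's $H$-equation, and we use his factorization \cite{Chandra}. The integrals continue $H_1$ and $H_2$ analytically off the negative axis. Expand the product $H_1(\zeta)H_2(-\zeta)$ using
\[
\frac1{(v+\zeta)(u-\zeta)}=\frac1{u+v}\Bigl(\frac1{v+\zeta}+\frac1{u-\zeta}\Bigr).
\]
The unknown functions cancel, leaving
\[
H_1(\zeta)H_2(-\zeta)=1+r\int_0^\infty v^{r-1}\Bigl(\frac{m_2}{v+\zeta}+\frac{m_1}{v-\zeta}\Bigr)dv .
\]
At $\zeta=iv$, $v>0$, this becomes
\begin{equation}
H_1(iv)H_2(-iv)=1+cv^{r-1},\qquad
c=\frac{\pi r}{\sin\pi r}\Bigl(m_1e^{i\pi(1-r)/2}+m_2e^{-i\pi(1-r)/2}\Bigr),
\label{factor}
\end{equation}
and ${\rm Re}\,c>0$.

In the closed right half plane, ${\rm Re}\,H_j\ge1$ and $|H_j(\zeta)-1|\le C|\zeta|^{r-1}$. We may therefore take principal logarithms in eqn.~(\ref{factor}). Since $r<1/2$, we may also rotate the contour of $I_j=\int_0^\infty u^{r-1}\ln H_j(u)\,du$ to the imaginary axis. This gives
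\begin{equation}
e^{-i\pi r/2}I_1+e^{i\pi r/2}I_2=\int_0^\infty v^{r-1}\ln(1+cv^{r-1})\,dv=\frac{\pi c^{1/\gamma}}{r\sin(\pi/\gamma)} .
\end{equation}
Multiply by $c$ and take real parts. The left side becomes $\pi r(m_1I_1+m_2I_2)$.

At the minimizer, $\int(1-g)\,d\mu=\int(1-h)\,d\nu=\kappa$. Hence
\[
r(m_1I_1+m_2I_2)=-\int\ln g\,d\mu-\int\ln h\,d\nu=\Phi+\kappa=\frac{\Phi}{r\gamma},
\]
and we obtain
\begin{equation}
L=\Bigl(\frac\gamma\pi\,{\rm Re}\,c^{1+1/\gamma}\Bigr)^\gamma .
\label{nonsep}
\end{equation}
This gives the full dependence on the length of the record. As $m_2/m_1\to\infty$ it is asymptotic to $m_1^\gamma m_2\,\pi r/\sin\pi r$, which is the structure factor value (\ref{naive}). For $m_1=m_2=1$ it reduces to
\begin{equation}
L=\frac{\pi\gamma^\gamma}{\bigl[\sigma\cos(\pi/2\sigma)\bigr]^{\sigma}} .
\end{equation}
For $\sigma=4$, this is about $0.41$ times the structure factor value.

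\medskip
We turn to the error made by truncating the SVD. If $M^{(n)}$ retains the first $n$ terms, it is the best approximation of rank $n$, and eqn.~(\ref{main}) gives, almost surely,
\begin{equation}
\|M-M^{(n)}\|_2^2=\sum_{j>n}\lambda_j^2\sim\frac{L}{\gamma-1}\,n^{1-\gamma}.
\end{equation}
For $L>0$, the number of modes needed to reach a small error $\delta$ is therefore asymptotic to $[L/(\gamma-1)\delta^2]^{1/(\gamma-1)}$. This is both an upper and a lower bound, and it holds for the individual sample. For the Brownian sheet the squared error is asymptotic to $81\sqrt3/(256\pi^3n^2)$.

These results bear on the separation of signal from noise. Noise that is correlated on all scales produces a power law spectrum by itself, and a signal of low rank leaves the tail of that spectrum unchanged. For a balanced field, fitting the tail with the structure factor alone underestimates the noise level, or misidentifies the exponent. Eqn.~(\ref{main}) supplies the correct curve. We have not obtained a rate of convergence, and our proof does not cover non-Gaussian noise or fields of infinite variance.

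\end{document}
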